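\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\G}[1]{\mathbf{G}_{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\dl}{\delta^1_2}
\newcommand{\LL}{\mathrm{L}}

\title{The Complexity of First-Order G\"odel Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baaz, Preining and Zach determined which first-order G\"odel logics $\G V$ are
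recursively enumerable. We locate every $\G V$ in the arithmetical and
analytical hierarchies. Besides the r.e.\ logics and the $\Pi^0_2$-complete
logic $\G\uparrow$ there are three cases, separated by an ordinal $\theta(V)$
which is read off from Cantor--Bendixson ranks. The logic is $\Pi^1_1$-complete
if $\theta(V)<\ck$, and $\Pi^1_2$-complete if $\theta(V)\ge\dl$. In between it
is $\Delta^1_2$ and hard for both $\Pi^1_1$ and $\Sigma^1_1$. For $\theta(V)$ up
to the least $\Sigma^1_1$-reflecting ordinal we also compute the many-one degree
of $\G V$ and give a topological criterion for the identity of two logics. The
criterion fails at the next ordinal. Finally, we evaluate two ordinals which
Beckmann, Goldstern and Preining asked to have described.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A \emph{G\"odel set} is a closed set $V\subseteq[0,1]$ with $0,1\in V$. Read
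$\land,\lor,\forall,\exists$ as $\min,\max,\inf,\sup$, read $\bot$ as $0$, and
let $a\to b$ be $1$ if $a\le b$ and $b$ otherwise. The formulas which then have
value $1$ under all interpretations into $V$ make up the logic $\G V$.

The main theorem of Baaz, Preining and Zach~\cite{BPZ} says that $\G V$ is r.e.\
just in case $V$ is finite, or $V$ is uncountable and $0$ is either isolated or
in the perfect kernel. It does not say how complicated the remaining logics are.
Their paper ends by asking for a finer analysis of these logics, and for a
topological criterion which tells when two G\"odel sets have the same logic. We
address both questions. One difficulty is that the definition of $\G V$ has $V$
as a parameter, and $V$ need not be definable in any way. So it is not even clear
in advance that $\G V$ belongs to the analytical hierarchy.

\subsection{History of the problem}

The basic examples are $V_\downarrow=\{0\}\cup\{1/k:k\ge1\}$ and
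$V_\uparrow=\{1-1/k:k\ge1\}\cup\{1\}$, with logics $\G\downarrow$ and
$\G\uparrow$. Baaz, Leitsch and Zach~\cite{BLZ} proved that $\G\downarrow$ is
not r.e. H\'ajek~\cite{Hajek} proved that $\G\uparrow$ is $\Pi^0_2$-complete, and
that $\G\downarrow$ and the logics of certain other sets are not arithmetical.
The strongest earlier result known to us is that of Aguilera, Byd\v zovsk\'y and
Fern\'andez-Duque~\cite{ABF}: $\G\downarrow$ is $\Pi^1_1$-complete. The device of
using the order of the truth values to make a model of arithmetic standard, which
we use in Section~\ref{sec:lower}, comes from this line of work.

Logics of ordinals and of sets of small rank were separated from each other
in~\cite{MTO,Preining,BP15}. Beckmann, Goldstern and Preining~\cite{BGP} proved
that countable closed orders are well-quasi-ordered by continuous embeddability.
Using the finite bases which this provides, they showed that there are only
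countably many G\"odel logics. They also asked how large the order types and
ranks needed to realize all these logics are. Their theorem, and their use of
finite bases, underlie our upper bounds. Our Lemma~\ref{lem:types} is a
counterpart, for continuous embeddings, of part of Montalb\'an's analysis of
scattered orders of recursive rank~\cite{Montalban}; the proof is different.

\subsection{Overview of the results}

Let $V^\infty$ be the perfect kernel of $V$, and let $\rk_V(x)$ be the
Cantor--Bendixson rank of a point $x\in V\setminus V^\infty$; isolated points
have rank $0$. We define the \emph{height} of $V$ by
\[
\theta(V)=\begin{cases}
\sup\{\rk_V(x)+1: x\in V,\ x<1\} & \text{if $V$ is countable,}\\
\rk_V(0)+1 & \text{if $V$ is uncountable and $0\notin V^\infty$,}\\
0 & \text{if $0\in V^\infty$.}
\end{cases}
\]
The sets of height at most $1$ are those with an r.e.\ logic and those
order-isomorphic to $V_\uparrow$. Every countable ordinal $\theta\ge1$ is a
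height, namely that of a set of order type $\omega^\theta+1$. Let $\ck$ be the
least non-recursive ordinal, and $\dl$ the least ordinal without a $\Delta^1_2$
code. Our main result (Theorem~\ref{thm:main}) supplies the last three lines of
the following table.
\[
\begin{array}{ll}
\text{truth value set} & \text{complexity of }\G V\\ \hline
\theta(V)\le1,\ V\not\cong V_\uparrow & \Sigma^0_1\text{-complete}\\
V\cong V_\uparrow & \Pi^0_2\text{-complete}\\
2\le\theta(V)<\ck & \Pi^1_1\text{-complete}\\
\ck\le\theta(V)<\dl & \Delta^1_2,\text{ and both $\Pi^1_1$-hard and $\Sigma^1_1$-hard}\\
\dl\le\theta(V) & \Pi^1_2\text{-complete}
\end{array}
\]
The order theory needed for this is developed in Section~\ref{sec:order}, and the
lower and upper bounds are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}.

Section~\ref{sec:small} treats heights up to the least $\Sigma^1_1$-reflecting
ordinal $\sigma$, which lies between $\ck$ and $\dl$. In this range we find the
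exact many-one degree of $\G V$. We also show that $\G V=\G W$ iff the same
countable compact orders embed into $V\setminus\{1\}$ and $W\setminus\{1\}$ with
least point going to $0$. This criterion fails at height $\sigma+1$.

Section~\ref{sec:large} treats greater heights. For $\sigma<\theta(V)<\dl$ we do
not obtain the exact degree of $\G V$, but we show that it is not a function of
the height. We then answer the question of~\cite{BGP}: ranks up to $\dl$ realize
all G\"odel logics, and no smaller bound will do.

\section{Preliminaries}

\subsection{Syntax and semantics}

The language has no equality, and has infinitely many predicate and function
symbols of each arity. Let $F(V)$ be the set of sentences which are \emph{not} in
$\G V$. It determines $\G V$, and it is many-one equivalent to the complement of
$\G V$. Since only the order type of $V$ matters, we write $F(L)$ for any order
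$L$ isomorphic to a G\"odel set.

An \emph{embedding} of linear orders is a strictly increasing map which is
continuous for the order topologies. When continuity is not required we speak of
an \emph{order embedding}. We take the following facts from
\cite[Sections 2 and 3]{BPZ}.
\begin{itemize}
\item[(G1)] If $V$ embeds into $W$ with $0\mapsto0$ and $1\mapsto1$, then
$F(V)\subseteq F(W)$.
\item[(G2)] Each sentence in $F(V)$ is falsified by an interpretation with
countable universe. Duplicating elements, we may take the universe to be $\N$.
\item[(G3)] If $w\in(0,1)\setminus V$ and all atomic values above $w$ are raised
to $1$, then the values of all sentences change in the same way. For every $V$,
a sentence $B\to C$ is in $F(V)$ iff some interpretation gives $B$ the value $1$
and $C$ a value below $1$.
\item[(G4)] If $V$ is uncountable, then $F(V)=F(V\cup[\min V^\infty,1])$.
\item[(G5)] Each nonempty countable closed subset of $[0,1]$ embeds into each
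nonempty perfect subset, least point going to least point. A closed set is
uncountable iff it contains a subset of the order type of $\mathbb Q$.
\end{itemize}
For a classical formula $\varphi$, let $\varphi^*$ result by doubly negating all
atoms. It takes only the values $0$ and $1$. Its value is that of $\varphi$ in the
classical structure in which an atom is true iff its value is positive.

\subsection{Effective descriptive set theory}

All pointclasses are lightface; see~\cite{Moschovakis} for background. A countable
linear order is coded by a reflexive relation whose field is a subset of $\N$.
The set of codes of well-orders is $\WO$, and $|X|$ is the order type of
$X\in\WO$. The least ordinal not recursive in $X$ is $\omega_1^X$. We fix a
standard enumeration $S_0,S_1,\dots$ of the $\Sigma^1_1$ sets of codes of linear
orders. Besides Kleene's normal form and $\Sigma^1_1$-boundedness we use three
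theorems.
\begin{itemize}
\item[(D1)] Every nonempty $\Sigma^1_2$ set of reals has a $\Delta^1_2$ member
(the basis theorem).
\item[(D2)] A well-founded analytic relation has countable rank (Kunen--Martin).
\item[(D3)] If a $\Pi^1_1(X)$ equivalence relation on $2^\N$ has only countably
many classes, then each point lies in a $\Delta^1_1(X)$ set contained in its
class. This is part of Harrington's effective form of Silver's theorem; see
\cite[Section 30]{Miller}.
\end{itemize}

\begin{definition}
For an ordinal $\theta$, let
\[T_\theta=\{e: S_e\text{ contains a well-order of type less than }\theta\}.\]
Let $\sigma$ be the least ordinal which is not of the form
$\min\{|X|:X\in S_e\cap\WO\}$.
\end{definition}

Thus $\sigma$ is countable, and a $\Sigma^1_1$ set which contains a well-order of
type $\sigma$ contains a shorter one. This is the parameter-free description of
the least $\Sigma^1_1$-reflecting ordinal of~\cite{RA}. Only the definition just
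given will be used.

\section{Topology and Order}\label{sec:order}

\subsection{Chains}

By a \emph{chain} we mean an order isomorphic to a nonempty countable closed
subset of $[0,1]$; equivalently, a nonempty countable linear order which is
compact in its order topology. The rank $\rk(K)$ of a chain is the largest rank
of its points. Embeddings do not lower the rank of a point. A point of rank
$\alpha$ is a limit of points of rank $\beta$ for each $\beta<\alpha$, and it has
a neighborhood in which all other points have smaller rank. A chain contains no
copy of $\mathbb Q$, so each interval $[a,b]$ with $a<b$ contains two adjacent
points.

Write $K\sqsubseteq L$ if some embedding of $K$ into $L$ preserves both endpoints,
and $K\le_0L$ if some embedding preserves the least point. Call $K$ and $L$
\emph{equivalent} if $K\sqsubseteq L\sqsubseteq K$. The following is the main
theorem of~\cite{BGP}, applied with labels marking the endpoints.

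\begin{theorem}[Beckmann, Goldstern, Preining]\label{thm:wqo}
Chains are well-quasi-ordered by $\sqsubseteq$.
\end{theorem}

The same then holds for $\le_0$ and for embeddability. In particular, every class
of chains has a finite \emph{basis}: a finite subclass such that each member of
the class is $\le_0$-above a member of the subclass.

\begin{lemma}\label{lem:glue}
Let $[a,b]$ and $[c,d]$ be nontrivial intervals of chains. Suppose that $a$ has an
immediate successor, that $b$ and $d$ are limits from the left, and that $[a,v]$
embeds into $(y,d)$ for all $v\in(a,b)$ and $y\in[c,d)$. Then
$[a,b]\sqsubseteq[c,d]$.
\end{lemma}

\begin{proof}
Cutting between adjacent points, write $[a,b]=1+M_0+M_1+\dots+1$ with chains
$M_n$. Embed the $M_n$ into $(c,d)$, each above the preceding one, so that their
images converge to $d$. Send $a$ to $c$ and $b$ to $d$.
\end{proof}

Call an interval $[a,b]$ \emph{right recurrent} if the hypotheses of
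Lemma~\ref{lem:glue} hold with $[c,d]=[a,b]$. \emph{Left recurrent} intervals are
defined symmetrically.

\begin{lemma}[Induction on intervals]\label{lem:ind}
Let $\mathcal P$ be a property of the intervals $[a,b]$, $a<b$, of a chain $K$.
Suppose that
\begin{enumerate}
\item[(i)] two-element intervals have $\mathcal P$;
\item[(ii)] if $[a,b]$ and $[b,c]$ have $\mathcal P$, so does $[a,c]$;
\item[(iii)] a right recurrent interval $[a,b]$ has $\mathcal P$ whenever all
$[a,v]$ with $a<v<b$ do, and symmetrically for left recurrent intervals.
\end{enumerate}
Then all these intervals have $\mathcal P$.
\end{lemma}

\begin{proof}
First let $b$ be a limit from the left. The chains $[u,b]$ decrease as $u$
approaches $b$. By Theorem~\ref{thm:wqo} there is $a_0<b$ such that $[a_0,b]$
embeds into $[u,b]$ for all $u\in[a_0,b)$. Then $[a,b]$ is right recurrent for
every $a\in[a_0,b)$ which has an immediate successor. Such points $a$ occur
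arbitrarily close to $b$.

Put $x\sim y$ if all nontrivial closed intervals lying between $x$ and $y$,
endpoints allowed, have $\mathcal P$. By (ii) this is an equivalence relation with
convex classes. Let $b$ be the supremum of a class $D$, and suppose $b\notin D$.
Given $u\in D$, choose $a>u$ in $D$ with $[a,b]$ right recurrent. By (iii) and
(ii), $[u,b]$ has $\mathcal P$. Hence $b\in D$ after all. Likewise each class
contains its infimum. By (i), no two classes are adjacent. As $K$ contains no copy
of $\mathbb Q$, there is only one class.
\end{proof}

\subsection{Definability of embeddings}

\begin{lemma}\label{lem:pi}
There are a $\Sigma^1_1$ relation and a $\Pi^1_1$ relation which both agree with
$\sqsubseteq$ on codes of chains. The same holds for $\le_0$.
\end{lemma}

\begin{proof}
The definition of $\sqsubseteq$ is $\Sigma^1_1$. Given $K$ and $L$, let $E$ be the
least set of quadruples $(a,b,c,d)$, with $a<b$ in $K$ and $c<d$ in $L$, which is
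closed under the following rules and the mirror image of the third.
\begin{enumerate}
\item If $a$ and $b$ are adjacent, then $(a,b,c,d)\in E$.
\item If $(a,x,c,y)\in E$ and $(x,b,y,d)\in E$, then $(a,b,c,d)\in E$.
\item Suppose $a$ has an immediate successor and $b,d$ are limits from the left.
If for all $v\in(a,b)$ and $y\in[c,d)$ there are $c',d'$ with $y<c'<d'<d$ and
$(a,v,c',d')\in E$, then $(a,b,c,d)\in E$.
\end{enumerate}
This is a positive arithmetical induction, so $E$ is $\Pi^1_1$ uniformly in $K$
and $L$. We claim that, for chains, $(a,b,c,d)\in E$ iff $[a,b]\sqsubseteq[c,d]$.

The rules are sound, the third by Lemma~\ref{lem:glue}. For the converse, apply
Lemma~\ref{lem:ind} to this property of $[a,b]$: whenever $[a,b]\sqsubseteq[c,d]$,
we have $(a,b,c,d)\in E$. Rules 1 and 2 give (i) and (ii). For (iii), let $[a,b]$
be right recurrent and let $f$ witness $[a,b]\sqsubseteq[c,d]$. Then $d$ is a
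limit from the left. Given $v$ and $y$ as in rule 3, choose $u<b$ with $f(u)>y$
and an embedding $g$ of $[a,v]$ into $(u,b)$. The hypothesis on $[a,v]$ gives
$(a,v,fg(a),fg(v))\in E$. So rule 3 applies.

One-point chains are trivial to handle, and $K\le_0L$ iff
$K\sqsubseteq[\min L,d]$ for some $d\in L$.
\end{proof}

For $X\in\WO$, let $\Ch(X)$ be the set of codes of chains of rank less than $|X|$.

\begin{lemma}\label{lem:ch}
There are a $\Sigma^1_1$ relation and a $\Pi^1_1$ relation which both agree with
``$K\in\Ch(X)$'' whenever $X\in\WO$.
\end{lemma}

\begin{proof}
The Cantor--Bendixson derivatives $K^{(\beta)}$, $\beta<|X|$, of a coded linear
order are the unique solution of an arithmetical recursion along $X$. So it is
enough to show that $K\in\Ch(X)$ iff $K$ has endpoints and, for all $a\le b$,
there is $\beta<|X|$ such that $[a,b]\cap K^{(\beta)}$ is finite and nonempty.

The condition is necessary by compactness. If it holds, we show by induction on
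$\beta$ that $[a,b]$ is compact. Given an open cover, remove from $[a,b]$ an open
interval around each point of $[a,b]\cap K^{(\beta)}$, each contained in a member
of the cover. What remains is a finite union of closed intervals disjoint from
$K^{(\beta)}$, and these are compact by the induction hypothesis. Taking
$[a,b]=K$, we see that $K$ is a chain of rank less than $|X|$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $C$ be a chain with $\rk(C)<\omega_1^X$. There is a nonempty $\Sigma^1_1(X)$
set all of whose members are codes of chains equivalent to $C$.
\end{lemma}

\begin{proof}
Choose $Y\in\WO$ recursive in $X$ with $|Y|>\rk(C)$. By Lemmas~\ref{lem:pi}
and~\ref{lem:ch}, the set $\Ch(Y)$ and the restriction of $\sqsubseteq$ to it are
$\Delta^1_1(X)$. The strict part of this restriction is well-founded, so it has
countable rank by (D2). Inequivalent chains on the same level are incomparable, so
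each level contains finitely many equivalence classes. Hence $\Ch(Y)$ splits into
countably many classes. Make its complement one further class, and apply (D3) to a
code of $C$.
\end{proof}

\subsection{Relation to G\"odel logics}

An embedding $f$ of a linear order $K$ with a least point into a G\"odel set $V$
is \emph{proper} if $f(\min K)=0$ and $\sup f[K]<1$. Let $\K(V)$ be the class of
chains which embed properly into $V$. It is closed downwards under $\le_0$. By
(G5), it contains all chains if $0\in V^\infty$, and chains of arbitrarily large
rank if $V$ is uncountable.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(a)] If $V$ is countable, then $F(V)=\bigcup_{K\in\K(V)}F(K+1)$.
\item[(b)] Let $V$ be uncountable and $0\notin V^\infty$. Let
$C=V\cap[0,\varepsilon]$ be countable, where $0<\varepsilon\notin V$. Then a chain
is in $\K(V)$ iff it has a nonempty clopen initial segment $K_0\le_0C$, and
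\[F(V)=F(C+[0,1])=\bigcup_{K\in\K(V)}F(K+[0,1]).\]
For small $\varepsilon$ we have $\rk(C)=\rk_V(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion from right to left is (G1). If $A$ has value $v<1$ under some
interpretation, choose $w\in(v,1)\setminus V$. By (G3), $A\in F(K+1)$ for
$K=V\cap[0,w]$.

(b) If $f$ embeds $K$ properly, take $K_0=f^{-1}[C]$. Conversely, given $K_0$, the
rest of $K$ is empty or a chain, and it embeds into $V^\infty\setminus\{1\}$ by
(G5). Next, $V$ embeds into $C+[0,1]$ with endpoints preserved. Also $C\in\K(V)$,
and for each $K\in\K(V)$ the order $K+[0,1]$ embeds into $C\cup[\min V^\infty,1]$
with endpoints preserved. Now use (G1) and (G4). The last assertion holds because
all other points near $0$ have smaller rank than $0$.
\end{proof}

For a coded order $L$ with endpoints, we read ``$A\in F(L)$'' as follows: there
are operations on $\N$ for the function symbols, and an assignment of elements of
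$L$ to sentences with parameters from $\N$, which obey the truth conditions and do
not give $A$ the top value. This is $\Sigma^1_1$ in $A$ and $L$. By (G2) it has
its intended meaning when $L$ is a chain. Allowing real numbers as values, we see
likewise that ``$A\in F(L+[0,1])$'' is $\Sigma^1_1$.

\section{Lower bounds}\label{sec:lower}

We first show that a sentence can demand a proper embedding of some member of a
given $\Sigma^1_1$ set. We then use such embeddings to certify well-foundedness.

\begin{lemma}\label{lem:interpret}
Let $S$ be a $\Sigma^1_1$ set of linear orders with least points. From an index of
$S$ one can compute sentences $A_S$ and $A^0_S$ such that, for every G\"odel
set~$V$:
\begin{enumerate}
\item[(a)] Suppose some member of $S$ embeds properly into $V$. If $V$ has a limit
point below $1$, then $A_S\in F(V)$. If $0$ is a limit point of $V$, then
$A^0_S\in F(V)$.
\item[(b)] Suppose that $V$ is countable and $A_S\in F(V)$, or that
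$0\notin V^\infty$ and $A^0_S\in F(V)$. Then some member of $S$ embeds properly
into $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\{K:\exists Z\,(\N,K,Z)\models\varphi\}$, where $\varphi$ is a
first-order sentence of arithmetic with predicates for $K$ and $Z$. Let $\psi$ be
the conjunction of $\varphi$, the equality axioms, the axioms for the non-negative
part of a discretely ordered ring, and ``every number is even or odd''. Take a new
propositional atom $p$ and new unary predicates $P,Q$. As usual, $B\prec C$
abbreviates $(C\to B)\to C$. If $C$ has value below $1$, this formula has value
$1$ iff the value of $B$ is less than that of $C$.

Let $H$ be the conjunction of $\psi^*$ and the universal closures of
\begin{align*}
&(P(x)\to p)\land(Q(x)\to p),\\
&(x=y)^*\to(P(x)\to P(y)),\\
&(x<_Ky)^*\to(P(x)\prec P(y)),\\
&(x\text{ is least in }K)^*\to\lnot P(x),\\
&(x\text{ is a limit from the left in }K)^*\to
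   \bigl(P(x)\to\exists y\,((y<_Kx)^*\land P(y))\bigr),\\
&(x\text{ is a limit from the right in }K)^*\to
   \bigl(\forall y\,((x<_Ky)^*\to P(y))\to P(x)\bigr).
\end{align*}
If $H$ has value $1$ and $p$ has value below $1$, these formulas say exactly that
$P$ embeds $K$ into $V$, with least point going to $0$, and that $p$ bounds $P$
and $Q$. Put
\begin{align*}
M_\uparrow&=\forall x\forall y\,\bigl((x<y)^*\to(Q(x)\prec Q(y))\bigr),&
A_S&=\bigl(H\land(M_\uparrow\lor M_\downarrow)\bigr)\to p,\\
M_\downarrow&=\forall x\forall y\,\bigl((x<y)^*\to(Q(y)\prec Q(x))\bigr),&
A^0_S&=\bigl(H\land M_\downarrow\land\lnot\forall x\,Q(x)\bigr)\to p.
\end{align*}

(a) Use the standard model, with $K\in S$ and a witness $Z$. Interpret $P$ by the
proper embedding, extended by $0$ outside the field of $K$. Interpret $Q$ by a
strictly monotone sequence in $V$ with supremum below $1$; for $A^0_S$ let it
decrease to $0$. Give $p$ the supremum of all values of $P$ and $Q$. The
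antecedent has value $1$, and $p$ does not.

(b) By (G3), some interpretation gives the antecedent the value $1$ and $p$ a
smaller value. Factoring the associated classical structure by $=$, we get a model
$\mathcal N$ of $\psi$. On representatives, $Q$ is a strictly monotone map from
$\mathcal N$ to $V$. Suppose $\mathcal N$ is nonstandard. If $b-a$ is nonstandard,
then $\lfloor(a+b)/2\rfloor$ is at a nonstandard distance from both $a$ and $b$.
Hence each final segment of $\mathcal N$ contains a copy of $\mathbb Q$. So does
$V$, and in the case of $A_S^0$, where $Q$ decreases to $0$, so does each
neighborhood of $0$ in $V$. By (G5) this contradicts the hypothesis. Thus
$\mathcal N$ is standard, its order $K$ belongs to $S$, and $P$ embeds $K$
properly.
\end{proof}

For linear orders $K$ and $Y$, a \emph{ranking} of $K$ by $Y$ is a map
$r\colon K\to Y+1$ such that, whenever $\eta<r(x)$, the point $x$ is a limit point
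of $r^{-1}(\eta)$. Let $R(K,Y)$ say that some ranking takes the top value. Let
$R^0(K,Y)$ say that some ranking takes the top value at the least point of $K$.
Both relations are $\Sigma^1_1$.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] Let $K$ be a chain and $Y\in\WO$. If $|Y|\le\rk(K)$, then $R(K,Y)$. If
$|Y|\le\rk_K(\min K)$, then $R^0(K,Y)$.
\item[(b)] Let $f$ embed a linear order $K$ into $V$, and let $r$ be a ranking of
$K$ by $Y$. If $r(x)$ is the top value and $f(x)\notin V^\infty$, then $Y$ is a
well-order and $|Y|\le\rk_V(f(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $r(x)=\min(\rk_K(x),|Y|)$.

(b) For any $x$ with $f(x)\notin V^\infty$, we show by induction on
$\rho=\rk_V(f(x))$ that the segment of $Y$ below $r(x)$ is well-ordered of type at
most $\rho$. Let $\eta<r(x)$. There are points $x'\ne x$ arbitrarily close to $x$
with $r(x')=\eta$. If $x'$ is close enough, $f(x')$ has rank less than $\rho$. So
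the segment below $\eta$ is well-ordered of type less than $\rho$. The claim
follows.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\theta=\theta(V)\ge2$, then $T_\theta\le_mF(V)$.
\end{proposition}

\begin{proof}
Let $V$ be countable; it has a limit point below $1$. Given $e$, let $S$ be the
set of orders $K$ with a least point such that $R(K,Y)$ for some $Y\in S_e$. If
$S_e$ contains a well-order $Y$ with $|Y|<\theta$, then some chain $V\cap[0,w]$
with $w<1$ has rank at least $|Y|$. Its codes belong to $S$, so $A_S\in F(V)$.
Conversely, if $A_S\in F(V)$, then some $K\in S$ embeds properly. By
Lemma~\ref{lem:rank}(b), the corresponding $Y\in S_e$ is a well-order of type less
than $\theta$.

If $V$ is uncountable, then $0$ is a limit point outside $V^\infty$. Argue in the
same way with $R^0$, $A^0_S$, and the chain $C$ of Lemma~\ref{lem:reduce}(b).
\end{proof}

\section{Upper bounds and the classification}\label{sec:upper}

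\begin{proposition}\label{prop:sigma11}
If $0\notin V^\infty$ and $\theta(V)<\omega_1^X$, then $F(V)$ is $\Sigma^1_1(X)$.
\end{proposition}

\begin{proof}
If $V$ is countable, it is a chain of rank at most $\theta(V)$. Take a set $D$ for
it as in Lemma~\ref{lem:types}. By (G1), $A\in F(V)$ iff $A\in F(K)$ for some
$K\in D$. If $V$ is uncountable, take $D$ for a chain $C$ of rank $\rk_V(0)$ as in
Lemma~\ref{lem:reduce}(b). Then $A\in F(V)$ iff $A\in F(K+[0,1])$ for some
$K\in D$.
\end{proof}

A \emph{$\Delta^1_2$ chain} is a chain with a $\Delta^1_2$ code.

\begin{proposition}\label{prop:sigma12}
Let $0\notin V^\infty$. Then $F(V)$ is $\Sigma^1_2$. Moreover, the unions in
Lemma~\ref{lem:reduce} are unchanged if they are restricted to the $\Delta^1_2$
chains in $\K(V)$.
\end{proposition}

\begin{proof}
Let $\widehat K$ be $K+1$ if $V$ is countable, and $K+[0,1]$ otherwise. Let
$K_1,\dots,K_m$ be a finite basis of the class of $\Delta^1_2$ chains outside
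$\K(V)$. Consider the following condition on $A$ and $K$:
\begin{equation}\label{eq:basis}
K\text{ is a chain},\qquad K_i\not\le_0K\ \text{ for }i=1,\dots,m,\qquad
A\in F(\widehat K).
\end{equation}
Being a chain is $\Pi^1_1$, and the $K_i$ have $\Delta^1_2$ codes. So the
condition is $\Sigma^1_2$. If $A\in F(V)$, then by Lemma~\ref{lem:reduce} some
$K\in\K(V)$ satisfies~\eqref{eq:basis}. Conversely, if some $K$
satisfies~\eqref{eq:basis}, then by (D1) a $\Delta^1_2$ chain $K$ does. It is
above none of the $K_i$, so it belongs to $\K(V)$. Hence $A\in F(V)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be a G\"odel set of height $\theta$.
\begin{enumerate}
\item If $\theta\le1$ and $V\not\cong V_\uparrow$, then $\G V$ is
$\Sigma^0_1$-complete.
\item If $V\cong V_\uparrow$, then $\G V$ is $\Pi^0_2$-complete.
\item If $2\le\theta<\ck$, then $\G V$ is $\Pi^1_1$-complete.
\item If $\ck\le\theta<\dl$, then $\G V$ is $\Delta^1_2$, $\Pi^1_1$-hard and
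$\Sigma^1_1$-hard. In particular it is neither $\Pi^1_1$ nor $\Sigma^1_1$.
\item If $\theta\ge\dl$, then $\G V$ is $\Pi^1_2$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
An infinite countable set of height $1$ has $1$ as its only limit point, so it is
isomorphic to $V_\uparrow$. The sets in case 1 are therefore those whose logic is
r.e.\ by~\cite{BPZ}. Classical validity reduces to these logics by
$\varphi\mapsto\varphi^*$. Case 2 is H\'ajek's theorem~\cite{Hajek}.

The upper bound in case 3 is Proposition~\ref{prop:sigma11} with $X$ recursive. In
case 4, apply the same proposition to a $\Delta^1_2$ code $X$ of $\theta$; a set
which is $\Sigma^1_1$ in a $\Delta^1_2$ real is $\Delta^1_2$. In case 5 use
Proposition~\ref{prop:sigma12}.

For the lower bounds it suffices, by Proposition~\ref{prop:lower}, to consider
$T_\theta$. Let $Z\subseteq\N$. In each of the following cases $n\in Z$ iff
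$e(n)\in T_\theta$, with $e$ recursive.

If $Z$ is $\Sigma^1_1$ and $\theta\ge2$, let $S_{e(n)}$ consist of all linear
orders if $n\in Z$, and be empty otherwise.

If $Z$ is $\Pi^1_1$ and $\theta\ge\ck$, take uniformly recursive orders $L_n$ with
$n\in Z$ iff $L_n\in\WO$, and let $S_{e(n)}=\{L_n\}$.

If $Z$ is $\Sigma^1_2$ and $\theta\ge\dl$, take orders $L_{n,X}$ uniformly
recursive in $X$ with $n\in Z$ iff $L_{n,X}\in\WO$ for some $X$. Let
$S_{e(n)}=\{L_{n,X}:X\subseteq\N\}$. By (D1), if this set contains a well-order,
it contains one of type less than $\dl$.
\end{proof}

The upper bound in case 4 cannot be lowered.

\begin{corollary}
Every $\Delta^1_2$ set of numbers is many-one reducible to a logic $\G V$ with
$\theta(V)<\dl$.
\end{corollary}

\begin{proof}
Let $Z$ be the complement of the given set, and take $e(n)$ as in the last
paragraph of the proof above. The sequences $(Y_n)$ of well-orders with
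$Y_n\in S_{e(n)}$ for all $n\in Z$ form a nonempty $\Sigma^1_2$ set. By (D1) one
of them is $\Delta^1_2$, and so its order types are bounded by some $\theta$ with
$2\le\theta<\dl$. Then $Z\le_mT_\theta\le_mF(\omega^\theta+1)$.
\end{proof}

\section{G\"odel sets of height at most $\sigma$}\label{sec:small}

\subsection{Names of ordinals}

\begin{definition}
A \emph{name} of $\alpha$ is a code $X\in\WO$ of $\alpha$ such that
$S\cap\WO=\{X\}$ for some $\Sigma^1_1$ set $S$ of linear orders. We say that $S$
\emph{isolates} $X$.
\end{definition}

\begin{lemma}\label{lem:names}
Every ordinal $\alpha<\sigma$ has a name.
\end{lemma}

\begin{proof}
The empty order names $0$. Let $0<\alpha<\sigma$, and suppose that all smaller
ordinals have names. Let $\Phi_e$ be the $e$th Turing functional.

\emph{Case 1: $\alpha\le\omega_1^Y$ for some name $Y$ of an ordinal less than
$\alpha$.} Let $S$ isolate $Y$. If $\alpha<\omega_1^Y$, choose $e$ such that
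$\Phi_e(Y)$ codes $\alpha$. Consider the linear orders $\Phi_e(Y')$ such that
$Y'\in S$ and $Y'$ order embeds into $\Phi_e(Y')$. They form a $\Sigma^1_1$ set
whose only well-order is $\Phi_e(Y)$.

If $\alpha=\omega_1^Y$, consider the sums $X=\sum_{e\in Z}\Phi_e(Y')$, coded on
pairs, such that
\begin{itemize}
\item $Y'\in S$, and $Y'$ order embeds into $X$;
\item $\Phi_e(Y')$ is a linear order for $e\in Z$, and is not a well-order for
$e\notin Z$.
\end{itemize}
They form a $\Sigma^1_1$ set. Its only well-order has $Y'=Y$ and
$Z=\{e:\Phi_e(Y)\in\WO\}$, and has type $\omega_1^Y$.

\emph{Case 2: otherwise.} Then each $\nu<\alpha$ has a code $Y$ with
$\omega_1^Y<\alpha$. For $\nu\le\alpha$, let $e(\nu)$ be the least $e$ such that
$\nu$ is the least type of a well-order in $S_e$. The map $e$ is injective. Let
$X$ be the order on $\{e(\nu):\nu<\alpha\}$ which makes it increasing, so that
$|X|=\alpha$. We show that $X$ is a name.

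Write $U\in^*S_k$ if $U$ is isomorphic to a member of $S_k$. This is a
$\Sigma^1_1$ relation. So there are linear orders $N(k,U)$, uniformly recursive in
$U$, such that $U\notin^*S_k$ iff $N(k,U)\in\WO$. Say that an order $X'$
\emph{refutes} $(k,U)$ if $N(k,Y)$ order embeds into $X'$ for some $Y\cong U$.
This too is $\Sigma^1_1$. If a well-order refutes $(k,U)$, then $U\notin^*S_k$.
Conversely, if $U$ is a well-order of type less than $\alpha$ and $U\notin^*S_k$,
then $X$ refutes $(k,U)$, by the case hypothesis.

Let $X'_n$ be the segment of $X'$ below $n$. Let $S$ consist of the linear orders
$X'$ such that $X'\in^*S_{e(\alpha)}$ and, for all $n$ in the field of $X'$:
\begin{enumerate}
\item[(a)] $X'$ refutes $(e(\alpha),X'_n)$;
\item[(b)] $X'_n\in^*S_n$, and $X'$ refutes $(n,X'_m)$ for all $m<_{X'}n$;
\item[(c)] for each natural number $k<n$, either $X'$ refutes $(k,X'_n)$, or
$X'_m\in^*S_k$ for some $m<_{X'}n$.
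\end{enumerate}
Then $S$ is $\Sigma^1_1$ and contains $X$. Let $X'\in S$ be a well-order. By (a)
its type is $\alpha$. By (b) and (c), $n=e(|X'_n|)$ for all $n$ in its field.
Hence $X'=X$.
\end{proof}

\subsection{Degrees}

\begin{theorem}\label{thm:degree}
Let $\theta=\theta(V)\ge2$.
\begin{enumerate}
\item[(a)] If $X$ is a name and $|X|<\theta<\omega_1^X$, then $\G V$ is
$\Pi^1_1(X)$-complete.
\item[(b)] If $\theta\le\sigma$ or $\theta\ge\dl$, then $F(V)\equiv_mT_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $S$ isolate $X$, and let $\varphi$ be $\Sigma^1_1$. Then $\varphi(n,X)$
holds iff $\{X'\in S:\varphi(n,X')\}$ contains a well-order of type less than
$\theta$. So every $\Sigma^1_1(X)$ set reduces to $T_\theta$. By
Propositions~\ref{prop:lower} and~\ref{prop:sigma11}, both $T_\theta$ and $F(V)$
are $\Sigma^1_1(X)$-complete.

(b) For $\theta\ge\dl$, the proof of Theorem~\ref{thm:main} shows that both sets
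are $\Sigma^1_2$-complete. For $\theta=\alpha+1\le\sigma$, apply the proof of (a)
to a name of $\alpha$. It remains to show $F(V)\le_mT_\theta$ when
$\theta\le\sigma$ is a limit ordinal. In this case $V$ is countable, and all
members of $\K(V)$ have rank less than $\theta$.

Let $K_1,\dots,K_m$ be a finite basis of the chains of rank less than $\theta$
outside $\K(V)$. Choose $\alpha<\theta$ above their ranks, a name $X$ of $\alpha$,
and a set $S$ isolating $X$. By Lemma~\ref{lem:types} there are $\Sigma^1_1$
relations $D_i$ such that $D_i(X,\cdot)$ is a nonempty set of chains equivalent to
$K_i$. For a sentence $A$, let $S^A$ be the set of linear orders $Y$ for which
there are $X',K'_1,\dots,K'_m,K$ such that
\begin{itemize}
\item $X'\in S$, and $X'$ order embeds into $Y$;
\item $D_i(X',K'_i)$ and $K'_i\not\le_0K$ for all $i$;
\item $K\in\Ch(Y)$ and $A\in F(K+1)$.
\end{itemize}
Here we use the $\Pi^1_1$ definition of $\le_0$ and the $\Sigma^1_1$ definition of
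$\Ch$, so that $S^A$ is $\Sigma^1_1$ uniformly in $A$.

If $Y\in S^A$ is a well-order of type less than $\theta$, then $X'=X$, and $K$ is
a chain of rank less than $\theta$ which is above none of the $K_i$. So
$K\in\K(V)$ and $A\in F(V)$. Conversely, if $A\in F(V)$, choose $K\in\K(V)$ with
$A\in F(K+1)$. Then $S^A$ contains every well-order $Y$ with
$\max(\alpha,\rk(K))<|Y|<\theta$.
\end{proof}

\begin{example}
The name of $\ck$ constructed in Case 1 of Lemma~\ref{lem:names} from a recursive
$Y$ is hyperarithmetically equivalent to Kleene's $\mathcal O$. So if
$\ck<\theta(V)<\omega_1^{\mathcal O}$, then $\G V$ is many-one equivalent to the
hyperjump of $\mathcal O$.
\end{example}

\subsection{Identity of G\"odel logics}

\begin{theorem}\label{thm:identity}
Let $V$ and $W$ be G\"odel sets.
\begin{enumerate}
\item[(a)] If $\K(W)\subseteq\K(V)$, then $\G V\subseteq\G W$.
\item[(b)] The converse holds if $\theta(W)\le\sigma$. Thus, for sets of height at
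most $\sigma$, $\G V=\G W$ iff $\K(V)=\K(W)$.
\item[(c)] There are sets $V$ and $W$, of heights $\sigma$ and $\sigma+1$, with
$\G V=\G W$ and $\K(W)\not\subseteq\K(V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $0\in V^\infty$, then $F(V)=F([0,1])\supseteq F(W)$. Otherwise the ranks of
the least points of chains in $\K(V)$ are bounded, and so $0\notin W^\infty$. If
$W$ is uncountable, so is $V$, since $\K(W)$ then has members of arbitrarily large
rank. Now apply Lemma~\ref{lem:reduce}, noting that
$F(K+1)\subseteq F(K+[0,1])$.

(b) Let $K\in\K(W)\setminus\K(V)$. Then $0\notin V^\infty$. We look for a sentence
in $F(W)\setminus F(V)$.

Let $\lambda$ axiomatize dense linear orders $<$ without endpoints. In the
notation of Lemma~\ref{lem:interpret}, the sentence
\[\bigl(\lambda^*\land\forall x\,(Q(x)\to p)\land M_\downarrow\bigr)\to p\]
is falsifiable exactly in the uncountable G\"odel sets, by (G3) and (G5). With the
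further conjunct $\lnot\forall x\,Q(x)$ in the antecedent, it is falsifiable
exactly when $0$ is in the perfect kernel. So we may assume that
$0\notin W^\infty$, and that $W$ is countable if $V$ is.

Suppose first that $V$ is countable. Then $\rk(K)<\theta(W)\le\sigma$. If $K$ is
finite, with $m$ elements, then $|V|\le m<|W|$, and the sentence
$(p_1\to p_2)\lor\dots\lor(p_m\to p_{m+1})$ will do. If $K$ is infinite, then $W$
has a limit point below $1$. Let $X$ be a name of $\rk(K)$, isolated by $S'$. By
Lemma~\ref{lem:types} there is a $\Sigma^1_1$ relation $D$ such that $D(X,\cdot)$
is a nonempty set of chains equivalent to $K$. Let $S$ be the set of orders $K'$
with a least point such that
\[\exists X'\in S'\ \bigl(D(X',K')\text{ and }R(K',X')\bigr).\]
Equivalent chains have the same rank, so $S$ contains a chain equivalent to $K$.
Hence $A_S\in F(W)$ by Lemma~\ref{lem:interpret}(a). If also $A_S\in F(V)$, then
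some $K'\in S$ embeds properly into $V$. The corresponding $X'$ is a well-order by
Lemma~\ref{lem:rank}(b), so $X'=X$. Then $K'$ is equivalent to $K$, and
$K\in\K(V)$, a contradiction.

Now suppose that $V$ is uncountable. By Lemma~\ref{lem:reduce}(b), no nonempty
clopen initial segment of $K$ is in $\K(V)$. So $\min K$ is not isolated, and $0$
is a limit point of $W$. Passing to such a segment, we may also assume that
$\rk(K)=\rk_K(\min K)$. This ordinal is at most $\rk_W(0)$, which is less than
$\sigma$. Repeat the preceding argument with $R^0$ and $A^0_S$.

(c) Let $V$ and $W$ have types $\omega^\sigma+1$ and $\omega^\sigma+2$. The chain
$\omega^\sigma+1$ is in $\K(W)\setminus\K(V)$, and $F(V)\subseteq F(W)$ by (a).
Let $A\in F(W)$. The order $\omega^Y$ of finite non-increasing sequences from $Y$,
compared lexicographically, is uniformly recursive in $Y$. So
$\{Y:A\in F(\omega^Y+2)\}$ is $\Sigma^1_1$. It contains a well-order of type
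$\sigma$, and therefore one of some type $\beta<\sigma$. Since
$\omega^\beta+1\in\K(V)$, we get $A\in F(V)$.
\end{proof}

\section{G\"odel sets of greater height}\label{sec:large}

\subsection{The height does not determine the degree}

One might hope that Theorem~\ref{thm:degree}(b) holds for all heights $\theta\ge2$.
It does not. In the proof we use standard facts about admissible
sets~\cite{Barwise}. We write $\gamma^+$ for the least admissible ordinal above
$\gamma$. The truncation lemma says that an $\omega$-model of Kripke--Platek set
theory with the axiom of constructibility, in which $\gamma$ is a standard
ordinal, has $\LL_{\gamma^+}$ as an initial segment.

\begin{proposition}\label{prop:counter}
There are well-ordered G\"odel sets $V_0$ and $V_1$ of the same height such that
$\G{V_1}$ is not Turing reducible to $\G{V_0}$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the least ordinal which is uncountable in $\LL_{\alpha^+}$. It is
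a countable ordinal, by L\"owenheim--Skolem and condensation. Put
$M=\LL_{\alpha^+}$. By minimality, $\alpha$ is the $\omega_1$ of $M$. Let $h$ be
the canonical $\Sigma_1$ Skolem function, and let $\mathcal H(a)=\{h(k,a):
k\in\N\}$ be the $\Sigma_1$ hull of $a$ in $M$. The intersection of a hull with
$\alpha$ is an ordinal, because with each $\xi<\alpha$ the hull contains an
enumeration of $\xi$.

Let $\beta=\mathcal H(\alpha)\cap\alpha$. Then $\beta<\alpha$. Otherwise, by
admissibility, some level of $M$ would contain a witness to $h(k,\alpha)=\xi$ for
each $\xi<\alpha$ and a suitable $k$, and $\alpha$ would be countable in $M$.

Let $t\subseteq\N$ be the $\Sigma_1$ theory of $(M,\alpha)$. The hull
$\mathcal H(\alpha)$ collapses to some $\LL_\gamma$, with $\alpha$ going to
$\beta$. So $t$ is also the $\Sigma_1$ theory of $(\LL_\gamma,\beta)$, and $\beta$
is uncountable in $\LL_\gamma$. Let $\eta$ be least such that $\beta$ is countable
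in $\LL_\eta$. Then $\gamma<\eta$, and $\eta<\alpha$ by condensation in $M$. Since
$\eta\in\mathcal H(\alpha,\beta)$, this hull contains $\gamma$. Hence it contains
$t$ and its Turing jump $t'$. Fix a $\Sigma_1$ formula $\chi(z,\alpha,\beta)$
defining $t'$ in $M$.

Let $V_0$ have type $\omega^\alpha+2$, and let $V_1$ have type
$\omega^\alpha+\omega^\beta+2$. Both have height $\alpha+1$. The statement
$A\in F(V_0)$ asserts the satisfiability of an infinitary sentence in $M$ which is
$\Delta_1$-definable from $A$ and $\alpha$. By Barwise completeness it is $\Pi_1$
over $(M,\alpha)$. Thus $F(V_0)\le_Tt$.

It remains to show $t'\le_mF(V_1)$. For $n\in\N$, consider the countable
$\omega$-models $\mathcal N$ of Kripke--Platek set theory with the axiom of
constructibility, together with ordinals $b<a$ of $\mathcal N$, such that
$\mathcal N$ satisfies
\[a\text{ is uncountable},\qquad\lnot\exists k\ h(k,a)=b,\qquad
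\forall z\,(\chi(z,a,b)\to n\in z).\]
Let $S^n$ be the $\Sigma^1_1$ set of orders isomorphic to $\omega^a+\omega^b+1$
for such $\mathcal N,a,b$, where $a$ and $b$ stand for the linear orders of their
predecessors. If $n\in t'$, then $M,\alpha,\beta$ yield a member of $S^n$ which
embeds properly into $V_1$.

Conversely, suppose that a member of $S^n$ embeds properly into $V_1$. It is then
well-ordered, so $a$ and $b$ are standard and
$\omega^a+\omega^b\le\omega^\alpha+\omega^\beta$. By truncation, $a$ is
uncountable in $\LL_{a^+}$. Hence $a=\alpha$ and $b\le\beta$, and $M$ is an
initial segment of $\mathcal N$. Since $\Sigma_1$ statements persist from $M$ to
$\mathcal N$, we get first $b\notin\mathcal H(\alpha)$, so that $b=\beta$, and
then $n\in t'$. By Lemma~\ref{lem:interpret}, $n\in t'$ iff $A_{S^n}\in F(V_1)$.
\end{proof}

By Theorem~\ref{thm:degree}, the common height of these two sets lies strictly
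between $\sigma$ and $\dl$.

\subsection{The ranks needed to realize all logics}

In~\cite{BGP}, $\omega_1^G$ is the least $\alpha$ such that every well-ordered
G\"odel set has the same logic as a well-ordered one of type less than $\alpha$.
Similarly, $\omega_1^{GCB}$ is the least $\alpha$ such that every G\"odel set has
the same logic as one of Cantor--Bendixson rank less than $\alpha$. We take the
rank of a G\"odel set to be the supremum of the ranks of its points outside the
perfect kernel.

\begin{lemma}\label{lem:shrink}
For every chain $C$ there is a chain $C'\sqsubseteq C$ of rank at most $\dl$ such
that $K\sqsubseteq C'$ for all $\Delta^1_2$ chains $K\sqsubseteq C$.
\end{lemma}

\begin{proof}
A $\Delta^1_2$ chain $K$ has rank less than $\dl$. Indeed, by
Lemma~\ref{lem:rank}, $\{Y:R(K,Y)\}$ is a $\Sigma^1_1(K)$ subset of $\WO$ which
contains a code of $\rk(K)$. By boundedness, $\rk(K)<\omega_1^K\le\dl$.

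We apply Lemma~\ref{lem:ind} to the assertion of the lemma for intervals of $C$.
Clause (i) is trivial. For (ii), join the chains obtained for $[a,b]$ and $[b,c]$
by identifying the last point of the first with the first point of the second. Let
$K\sqsubseteq[a,c]$ be $\Delta^1_2$. After adding a point to $K$ if necessary, we
may assume that $b$ is in the image of the embedding. Split $K$ at the preimage of
$b$, and embed the two parts separately.

For (iii), let $[a,b]$ be right recurrent. Let $M_0,M_1,\dots$ list, each
infinitely often, the $\Delta^1_2$ chains which embed into $[a,b)$. Put
$C'=1+M_0+M_1+\dots+1$. Its rank is at most $\dl$. By recurrence and
Lemma~\ref{lem:glue}, $C'\sqsubseteq[a,b]$. Let $K\sqsubseteq[a,b]$ be
$\Delta^1_2$. Its least point has an immediate successor. If its greatest point is
isolated, then $K$ without its endpoints is empty or one of the $M_n$. Otherwise
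each interval $[\min K,v]$ with $v<\max K$ is one of the $M_n$, and
Lemma~\ref{lem:glue} applies. In both cases $K\sqsubseteq C'$.
\end{proof}

\begin{theorem}\label{thm:stable}
$\omega_1^G=\dl+2$ and $\omega_1^{GCB}=\dl+1$.
\end{theorem}

\begin{proof}
If $V$ is well-ordered of type at least $\dl+1$, the $\Delta^1_2$ chains in
$\K(V)$ are just the successor ordinals below $\dl$. By
Proposition~\ref{prop:sigma12}, $V$ has the same logic as $\dl+1$. Thus
$\omega_1^G\le\dl+2$.

Now let $V$ be any G\"odel set. We find $V'$ of rank at most $\dl$ with the same
logic. If $0\in V^\infty$, take $V'=[0,1]$. If $V$ is countable, let $V'$ be given
by Lemma~\ref{lem:shrink} for $C=V$. Since $K\in\K(V)$ iff $K+1\sqsubseteq V$, the
classes $\K(V)$ and $\K(V')$ have the same $\Delta^1_2$ members. In the remaining
case take $C$ as in Lemma~\ref{lem:reduce}(b), and put $V'=C'+[0,1]$. If
$K_0\le_0C$, then $K_0\sqsubseteq C$ or $K_0+1\sqsubseteq C$. So the same
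$\Delta^1_2$ chains are $\le_0C$ and $\le_0C'$, and again $\K(V)$ and $\K(V')$
have the same $\Delta^1_2$ members. In both cases $\G V=\G{V'}$ by
Proposition~\ref{prop:sigma12}. Thus $\omega_1^{GCB}\le\dl+1$.

Finally, $\omega^{\dl}=\dl$, so a set of type $\dl+1$ has height $\dl$ and a
$\Pi^1_2$-complete logic. A well-ordered G\"odel set of smaller type has height
less than $\dl$, and so does any G\"odel set of rank less than $\dl$. The logic of
such a set is $\Delta^1_2$ by Theorem~\ref{thm:main}. Hence neither bound can be
lowered.
\end{proof}

\section{Conclusion}

Every first-order G\"odel logic is $\Pi^1_2$, and Theorem~\ref{thm:main} gives its
level in the hierarchies in terms of the truth value set. There is a wide gap:
$\G\uparrow$ is the only G\"odel logic which is neither r.e.\ nor $\Pi^1_1$-hard.
The logics of countable linear Kripke frames with constant domains are G\"odel
logics~\cite{BP07}, so they fall into the same five classes.

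Two questions remain beyond height $\sigma$. The first is to describe the exact
degree of $\G V$ for $\sigma<\theta(V)<\dl$. By Proposition~\ref{prop:counter},
the answer must involve more than the height. The second is to find a criterion
for $\G V=\G W$ which covers all heights. Equality of $\K(V)$ and $\K(W)$ is
always sufficient, but by Theorem~\ref{thm:identity}(c) it is not always
necessary.

\end{document}
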